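\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title{A short proof of the central limit theorem for uniform random polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pardon deduced the central limit theorem for uniform random polygons from its Poisson counterpart by comparing integral geometric formulas for the first two moments. We give a short proof in which no moment is computed. It rests on one inequality: the law of the uniform polygon, weighted by its area, is dominated by the law of the Poisson polygon. The argument works in every dimension.
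\end{abstract}

\section{Introduction}

Let $K\subset\mathbb R^2$ be a convex set of area one. The \emph{uniform model} $P_{K,n}$ is the convex hull of $n$ independent uniform points of $K$. The \emph{Poisson model} $\Pi_{K,\lambda}$ is the convex hull of a Poisson process of intensity $\lambda$ in $K$. We are interested in the number of vertices $N(Q)$ and the missed area $A(Q)=\operatorname{Area}(K\setminus Q)$ of these polygons $Q$. With $\Phi$ the standard normal distribution function, put
\[
\Delta(X)=\sup_x\left|\PP\left(\frac{X-\E X}{\sqrt{\Var X}}\leq x\right)-\Phi(x)\right|.
\]
For the Poisson model, Pardon proved the following.

\begin{theorem}[{\cite[Theorem 1.1 and (1.4)]{pardon1}}]\label{poissonclt}
Both $\Delta(N(\Pi_{K,\lambda}))$ and $\Delta(A(\Pi_{K,\lambda}))$ tend to zero as $\lambda\to\infty$, uniformly over convex $K$ of area one.
\end{theorem}

The main result of his second paper \cite{pardon2} is that this passes to the uniform model. We give a new proof of that result.

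\begin{corollary}\label{uniformclt}
Both $\Delta(N(P_{K,n}))$ and $\Delta(A(P_{K,n}))$ tend to zero as $n\to\infty$, uniformly over convex $K$ of area one.
\end{corollary}

As in \cite{pardon2}, the orders of magnitude of the moments are transferred along the way. The Poisson and uniform statements are as follows, with absolute implied constants.

\begin{theorem}[{\cite[Theorem 1.2]{pardon1}; the variance lower bounds are from \cite{br}}]\label{poissonvar}
For all large $\lambda$ and all $K$, the polygon $\Pi_{K,\lambda}$ satisfies
\[
\E N\asymp\Var N\asymp\lambda\,\E A\asymp\lambda^2\Var A.
\]
\end{theorem}

\begin{corollary}\label{uniformvar}
For all large $n$ and all $K$, the polygon $P_{K,n}$ satisfies
\[
\E N\asymp\Var N\asymp n\,\E A\asymp n^2\Var A.
\]
\end{corollary}

The two Poisson theorems are the starting point of \cite{pardon2}, and they are the only results on random polygons that we assume. For Corollary \ref{uniformclt}, all we need from Theorem \ref{poissonvar} is that the variances are at least some negative power of $\lambda$.

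The difficulty in changing models is that closeness in distribution does not control means and variances. Following the strategy of Vu \cite{vu} for smooth bodies, Pardon therefore makes three separate comparisons. He compares the distributions by an argument of Reitzner \cite{reitzner}. He then compares the first moments, and finally the second moments, by writing them as integrals over directions and support points and matching the integrands to relative error $O(n^{-1+\epsilon})$. This requires a growth estimate for chords, the sharp lower bound for the variance, and the bound $\E N\ll n^{1/3}$. Th\"ale \cite{thale} has recently obtained Berry--Esseen bounds of order $(\E N)^{-1/2}$ in both models, and his passage to the uniform model builds on these estimates of Pardon. We do not pursue rates here.

We replace all three comparisons by the inequality
\begin{equation}\label{key}
\E\bigl[(1-A(P_{K,n}))\,g(P_{K,n})\bigr]\leq\E\bigl[g(\Pi_{K,n})\bigr]\qquad\text{for every }g\geq0.
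\end{equation}
The weight $1-A$ is close to one with overwhelming probability. Taking $g$ to be an indicator then transfers the limit law, and taking $g$ to be a squared deviation bounds the variance from above. The matching lower bound is Fatou's lemma, and the mean follows by uniform integrability.

The ingredients of \eqref{key} are known. The formulas of Lemma \ref{laws} come from the classical way of counting vertices, as in Efron \cite{efron}; for the Poisson formula see Last and Molchanov \cite[Example 3.4]{lm}. The numerical inequality \eqref{ratio} says that binomial probabilities with parameters $(n,p)$ are at most $(1-p)^{-1}$ times the Poisson probabilities with mean $np$. For this bound and its use with unbounded functions, see Borisov and Ruzankin \cite{borisov} and D\"umbgen and Wellner \cite[Theorem 1]{dw}. Reitzner's argument also compares binomial and Poisson laws, but in total variation and with $p$ the area of a fixed boundary layer. Our contribution is to apply the pointwise bound to the law of the hull itself, with $p$ the random missed area, and to observe that this one-sided estimate suffices. Lemma \ref{tail} is a standard grid argument, and much sharper bounds are known \cite{brunel}. All three lemmas are proved in full below.

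Pardon anticipated that the passage between the models should also be possible in higher dimensions. Our proof gives this with only a change of constants; see Section \ref{higher}.

\section{Notation and definitions}

We may take $K$ closed, and we abbreviate $P_n=P_{K,n}$ and $\Pi_n=\Pi_{K,n}$. A \emph{polygon} is the convex hull of a finite subset of $K$, so it may be a segment, a point, or empty. Functions on polygons are assumed measurable. Recall that $\Pi_n$ has the law of $P_M$, where $M$ is a Poisson variable of mean $n$ independent of the sample points.

\begin{definition}
For $x=(x_1,\ldots,x_k)\in K^k$, let $[x]$ be the convex hull of $x_1,\ldots,x_k$, and let $a(x)=1-A([x])$ be its area. Let $C_k\subset K^k$ be the set of $x$ for which $[x]$ has $k$ vertices. We regard $C_0$ as a single point of mass one, whose hull is empty, and we set $0^0=1$.
\end{definition}

\begin{lemma}\label{laws}
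For every function $g\geq0$ on polygons,
\begin{align}
\E[g(P_n)]&=\sum_{k=0}^n\binom nk\int_{C_k}g([x])\,a(x)^{n-k}\,dx,\label{lawP}\\
\E[g(\Pi_n)]&=\sum_{k=0}^\infty\frac{n^k}{k!}\int_{C_k}g([x])\,e^{-n(1-a(x))}\,dx.\label{lawPi}
\end{align}
\end{lemma}

\begin{proof}
The sample points are almost surely distinct. A given $k$ of them form the vertex set of $P_n$ exactly when they form a tuple $x\in C_k$ and the other $n-k$ points fall in $[x]$. Summing over the possible vertex sets gives \eqref{lawP}. To obtain \eqref{lawPi}, average \eqref{lawP} over a Poisson number of points, using
\[
\sum_{m\geq k}e^{-n}\frac{n^m}{m!}\binom mk a^{m-k}=\frac{n^k}{k!}e^{-n(1-a)}.\qedhere
\]
\end{proof}

\section{Proofs}

The corollaries rest on two lemmas, each valid for every $n\geq1$ and every convex $K$ of area one.

\begin{lemma}\label{compare}
Inequality \eqref{key} holds for every function $g\geq0$ on polygons.
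\end{lemma}

\begin{lemma}\label{tail}
Let $\epsilon_n=24n^{-1/4}$ and $\delta_n=\sqrt n\,e^{-\sqrt n}$. Then $\PP(A(P_n)>\epsilon_n)\leq\delta_n$.
\end{lemma}

\subsection{Proof of Lemma \ref{compare}}

\begin{proof}
Apply \eqref{lawP} to $(1-A)g$ and compare with \eqref{lawPi} term by term. It suffices to show that
\begin{equation}\label{ratio}
u_k(a):=\frac{n!}{(n-k)!\,n^k}\,a^{n-k+1}e^{n(1-a)}\leq1\qquad(0\leq k\leq n,\ 0\leq a\leq1).
\end{equation}
We induct on $k$. First, $u_0(a)=a\,(ae^{1-a})^n\leq1$. For $k<n$, the function $u_{k+1}$ is a positive multiple of $a^{n-k}e^{-na}$, so it is largest at $a_*=(n-k)/n$. At that point
\[
u_{k+1}(a_*)=\frac{n-k}{na_*}\,u_k(a_*)=u_k(a_*)\leq1.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{tail}}

\begin{proof}
By John's theorem \cite{john}, $K$ contains an ellipse whose concentric dilate by a factor of $2$ contains $K$. This ellipse has area at least $\frac14$. After an area preserving affine map, we may therefore assume that $K$ contains the disc of radius $\frac14$ about the origin. Put $h=n^{-1/4}$ and $t=12h$. We may assume $t<1$, since otherwise $\epsilon_n>1$.

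Tile the plane by squares of side $h$. At most $\sqrt n$ tiles lie in $K$, and the sample misses each of them with probability $(1-h^2)^n\leq e^{-\sqrt n}$. So, outside an event of probability at most $\delta_n$, every tile lying in $K$ contains a sample point.

Suppose this is the case, and let $z\in(1-t)K$. By convexity, the disc of radius $t/4=3h$ about $z$ lies in $K$. Every open half of this disc contains an open disc of radius $\frac32h>\sqrt2\,h$, hence a tile, hence a sample point. Thus no line separates $z$ from the sample, and $z\in P_n$. It follows that $A(P_n)\leq1-(1-t)^2\leq2t=\epsilon_n$.
\end{proof}

\subsection{Proofs of Corollaries \ref{uniformclt} and \ref{uniformvar}}\label{main}

\begin{proof}[Proof of Corollary \ref{uniformclt}]
Uniformity in $K$ is equivalent to convergence along every sequence $K=K_n$, so fix such a sequence and take $n$ large. Suppose that $g\geq0$ and that $g(P_n)\leq L$ almost surely. Splitting according to whether $A(P_n)\leq\epsilon_n$, we get from the two lemmas
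\begin{equation}\label{transfer}
\E[g(P_n)]\leq\frac{\E[g(\Pi_n)]}{1-\epsilon_n}+L\delta_n.
\end{equation}
Let $X$ be $N$ or $A$, let $\mu_n$ and $\sigma_n^2$ be the mean and variance of $X(\Pi_n)$, and put
\[
Y_n=\frac{X(P_n)-\mu_n}{\sigma_n}.
\]

First apply \eqref{transfer} to the indicator of a set of polygons and to that of its complement. This shows that the total variation distance between $P_n$ and $\Pi_n$ is at most $\epsilon_n/(1-\epsilon_n)+\delta_n$, which tends to zero. By Theorem \ref{poissonclt}, $Y_n$ converges in distribution to a standard normal variable.

Next apply \eqref{transfer} to $g=(X-\mu_n)^2/\sigma_n^2$, for which $\E[g(\Pi_n)]=1$. Both $X(P_n)$ and $\mu_n$ lie in $[0,n]$. Also $\sigma_n\gg1/n$, by Theorem \ref{poissonvar} and the trivial bound $\E N(\Pi_n)\geq1-e^{-n}$. So we may take $L=O(n^4)$, and
\[
\E Y_n^2\leq\frac1{1-\epsilon_n}+O(n^4\delta_n)=1+o(1).
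\]

Being bounded in $L^2$, the variables $Y_n$ are uniformly integrable, so $\E Y_n\to0$. Fatou's lemma for convergence in distribution gives $\liminf\E Y_n^2\geq1$, so $\Var Y_n\to1$. In other words,
\begin{equation}\label{moments}
\E X(P_n)=\mu_n+o(\sigma_n),\qquad\Var X(P_n)\sim\sigma_n^2.
\end{equation}
The standardization of $X(P_n)$ equals $(Y_n-\E Y_n)/\sqrt{\Var Y_n}$, and so it too converges in distribution to a standard normal variable. Since $\Phi$ is continuous, the distribution functions converge uniformly. That is, $\Delta(X(P_n))\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{uniformvar}]
Theorem \ref{poissonvar} and the bound $\E N(\Pi_n)\gg1$ give $\sigma_n\ll\mu_n$ for both choices of $X$. By \eqref{moments}, each of the four quantities in the corollary is therefore asymptotic to its Poisson counterpart along every sequence $K_n$. Now apply Theorem \ref{poissonvar}.
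\end{proof}

\subsection{Higher dimensions}\label{higher}

Nothing above depends on the corollaries being about $N$ and $A$, or about the plane. Define $P_n$ and $\Pi_n$ in the same way for a convex body in $\mathbb R^d$, and let $A$ be the missed volume.

\begin{theorem}
Fix $d\geq2$ and $B>0$. For each $n$, let $K_n\subset\mathbb R^d$ be a convex body of volume one, and let $X_n$ be a real function on polytopes in $K_n$ such that $X_n(\Pi_n)$ has mean $\mu_n$ and variance $\sigma_n^2\in(0,\infty)$. Suppose that $\Delta(X_n(\Pi_n))\to0$, and that $|X_n(P_n)-\mu_n|\leq n^B\sigma_n$ almost surely for large $n$. Then $\Delta(X_n(P_n))\to0$, and \eqref{moments} holds for $X_n$.
\end{theorem}

\begin{proof}
Lemmas \ref{laws} and \ref{compare} do not involve the dimension. In Lemma \ref{tail}, John's theorem (with dilation factor $d$) lets us assume that $K_n$ contains a ball about the origin whose radius $r>0$ depends only on $d$. Use cubes of side $h=n^{-1/(2d)}$ and take $t=3\sqrt d\,h/r$. The lemma then holds with $\epsilon_n=dt\to0$ and the same $\delta_n$. The argument of Section \ref{main} now applies with $L=n^{2B}$.
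\end{proof}

For the missed volume, the polynomial hypothesis follows from any lower bound $\sigma_n\geq n^{-O(1)}$. For the number $f_j$ of $j$-dimensional faces, $0\leq j<d$, it is automatic. Indeed, $f_j(P_n)$ and $\mu_n$ lie in $[0,n^d]$, and a central limit theorem for integer valued variables forces $\sigma_n\to\infty$.

\end{document}
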